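\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
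\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Rational singularities of moment map fibers]{Rational singularities of moment map fibers: large actions and quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a representation of a reductive group $G$ and let $N\subset T^*V$ be the zero fiber of the moment map. We show that for every $k$ there is a $k$-large representation for which $N$ does not have rational singularities, and is not even log canonical. This follows from an inequality between weights and roots which holds whenever $N$ has the expected dimension and rational singularities. For quivers we obtain three further results: (i) a classification of the fibers with rational singularities in an explicit range of dimension vectors, which contains the cases of Wyss, Budur and Vernet; (ii) a numerical obstruction valid for every simple dimension vector; and (iii) the list of quivers, with at most single loops and double edges, for which every simple dimension vector gives rational singularities.
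\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many of the symplectic varieties of geometric representation theory, such as quiver varieties and classical nilpotent orbit closures, are obtained from vector spaces by Hamiltonian reduction. Let $G$ be a connected complex reductive group and $V$ a $G$-module. The \emph{shell} $N$ of $V$ is the scheme-theoretic zero fiber of the moment map
\[
\mu\colon T^*V=V\oplus V^*\longrightarrow \fg^*,\qquad \langle\mu(x,y),\xi\rangle=\langle y,\xi x\rangle,
\]
and the Hamiltonian reduction is $T^*V/\!\!/\!\!/G\coloneqq N/\!/G$. We say that $N$ has the \emph{expected dimension} if $\dim N=2\dim V-\dim G$. It is then a complete intersection.

There are several reasons to ask when $N$ has rational singularities. The property descends to $N/\!/G$ by Boutot's theorem \cite{Bou87}. For sums of adjoint representations it bounds the representation growth of $p$-adic groups \cite{AA16}, and for quivers it governs the asymptotic number of jets of $N$ over finite fields \cite{Wys17,Ver24}. The question is the subject of a paper of Herbig, Schwarz and Seaton \cite{HSS24}. It has been answered for sums of classical representations of classical groups \cite{HSS24} and for several families of quivers \cite{Wys17,Bud21,Ver24}. In each of these cases, a shell of the expected dimension has rational singularities as soon as it is reduced and irreducible.

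One may therefore expect the same in general, or at least for $k$-large representations with $k$ big enough (see Definition \ref{defn.large}), since already for $k=2$ their shells are normal and their reductions have rational singularities \cite{HSS20}. Our first main result shows that no value of $k$ suffices.

\begin{thm}\label{thm.large}
Let $k\geq 2$ and $n>8(k+1)$. Let $G=\SL_n$ and $V=\mathfrak{sl}_n\oplus(\bC^n)^{\oplus(k+1)}$.
\begin{enumerate}
\item The module $V$ is $k$-large. Hence $N$ is a factorial complete intersection, and $T^*V/\!\!/\!\!/G$ is a factorial symplectic variety with terminal singularities.
\item The shell $N$ is not log canonical, and it does not have rational singularities.
\end{enumerate}
\end{thm}

The group has to grow with $k$ in examples of this kind: a fixed semisimple group has only finitely many modules with almost faithful irreducible summands whose shell fails to have rational singularities \cite{HSS24}.

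Theorem \ref{thm.large} comes from a general obstruction. Fix a maximal torus $T\subset G$ and write $a_+=\max(a,0)$. For a rational cocharacter $\lambda$ of $T$ and $r\in\bQ_{\geq0}$, set
\begin{align*}
A_{G,V}(\lambda,r)\coloneqq{}& 2r(\dim V-\dim G)+\sum_{w}\bigl(|w(\lambda)|-r\bigr)_+\\
&-\sum_{\alpha>0}|\alpha(\lambda)|-\sum_{\alpha>0}\bigl(|\alpha(\lambda)|-2r\bigr)_+ ,
\end{align*}
where $w$ runs over the weights of $V$ with multiplicity and $\alpha$ over the positive roots.

\begin{thm}\label{thm.obstruction}
Let $G$ be a non-trivial connected reductive group and $V$ a $G$-module whose shell $N$ has the expected dimension.
\begin{enumerate}
\item If $N$ has rational singularities, then $A_{G,V}(\lambda,r)>0$ for all $(\lambda,r)\neq(0,0)$.
\item If $N$ is normal and log canonical, then $A_{G,V}(\lambda,r)\geq0$ for all $(\lambda,r)$.
\end{enumerate}
\end{thm}

For $r=0$, the first inequality says that the gauge theory attached to $(G,V)$ is good or ugly in the sense of Gaiotto and Witten \cite{GW09}. Our examples violate it for $r>0$. The proof uses Musta\c{t}\u{a}'s criterion \cite{Mus01}, as do \cite{Bud21,HSS24,Ver24}, and consists in constructing a large family of jets. For the adjoint representation, unexpectedly large families were found earlier by Larsen and Lubotzky \cite{LL08} and by Sethuraman and \v{S}ivic \cite{SS09}.

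We turn to quivers. Let $Q$ be a connected quiver and $d=(d_i)$ a dimension vector. Replacing $Q$ by the support of $d$, which we take to be connected, we assume that all $d_i$ are positive. The shell $N(Q,d)$ is that of
\[
V=\bigoplus_{e\colon i\to j}\Hom(\bC^{d_i},\bC^{d_j}),\qquad G=\Bigl(\prod_i\GL_{d_i}\Bigr)\big/\bC^\times ,
\]
and we put $p(d)\coloneqq\dim V-\dim G$. Let $a_{ij}$ be the number of arrows between $i$ and $j$ in either direction, where $a_{ii}$ is twice the number of loops at $i$. A vertex is \emph{thin} if $d_i=1$ and \emph{thick} otherwise. A \emph{bridge} is an arrow whose removal disconnects $Q$. We call $d$ \emph{simple} if the preprojective algebra of $Q$ has a simple module of dimension $d$.

\begin{thm}\label{thm.classification}
Assume that every thick vertex $i$ satisfies
\begin{equation}\label{eq.range}
\frac13\sum_{j\ \mathrm{thick}}a_{ij}d_j+\frac12\sum_{j\ \mathrm{thin}}a_{ij}\ \geq\ d_i .
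\end{equation}
Then $N(Q,d)$ has rational singularities if and only if neither of the following occurs:
\begin{enumerate}
\item[(a)] some bridge joins two thin vertices;
\item[(b)] some vertex $i$ with $d_i=2$ meets exactly four arrows, and these are bridges joining $i$ to thin vertices.
\end{enumerate}
\end{thm}

Condition \eqref{eq.range} is empty when all vertices are thin, which is the case of Wyss \cite{Wys17}. It holds when every thick vertex carries two loops, so the theorem contains those of Budur \cite{Bud21} on one-vertex quivers and of Vernet \cite{Ver24} on totally negative quivers. It also holds for every simple $d$ such that each arrow has a thin end, and for constant $d$ on any quiver whose vertices have valency at least three. Outside this range, Theorem \ref{thm.obstruction} produces many more exceptions.

\begin{thm}\label{thm.quivers}
Let $Q$ be a connected quiver.
\begin{enumerate}
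\item Let $d$ be simple with at least one thick vertex. Let $\omega_i\in\bQ_{\geq0}$ satisfy $\omega_i+\omega_j\leq2$ whenever $a_{ij}>0$. If $N(Q,d)$ has rational singularities, then
\begin{equation}\label{eq.quiver-bound}
\sum_i\omega_i\lfloor d_i^2/4\rfloor<2p(d).
\end{equation}
\item Assume that $a_{ij}\leq2$ for all $i,j$. Then $N(Q,d)$ has rational singularities for every simple $d$, with any support, if and only if $Q$ is a Dynkin quiver or has type $\widetilde A_n$ with $n\geq0$.
\end{enumerate}
\end{thm}

In particular, the shell in Kronheimer's construction of a Kleinian singularity \cite{Kro89} has rational singularities only in type $A$. The last two theorems concern the following problem, recorded as open in \cite[\S\,1]{Ver24}.

\begin{problem}\label{problem}
Classify the pairs $(Q,d)$ such that $N(Q,d)$ has rational singularities.
\end{problem}

Theorem \ref{thm.classification} solves it in the range \eqref{eq.range}, and Theorem \ref{thm.quivers} shows that simplicity of $d$ is not the general answer. We do not solve Problem \ref{problem} for all pairs, and we do not claim a converse to Theorem \ref{thm.obstruction}. The examples in \S\,\ref{ss.examples} indicate the size of the remaining gap.

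\section{Singularities of shells}

We work over $\bC$. A scheme with rational singularities is in particular normal. A shell is a cone, hence connected, so a normal shell is integral.

\subsection{Jet schemes}

For $m\geq1$, let $V_m$, $\fg_m$, $G_m$ and $N_m$ be the spaces of $\bC[t]/(t^m)$-valued points of $V$, $\fg$, $G$ and $N$. Suppose that $N$ is a normal complete intersection. If it has rational singularities, then every $N_m$ is irreducible \cite[Theorem 0.1]{Mus01}. If it is log canonical, then every $N_m$ is equidimensional \cite[Theorem 1.3]{EM04}. We use these facts in the following form, in which ranks are taken over $\bC$.

\begin{lem}\label{lem.jets}
Assume that $N$ has the expected dimension. Let $Z\subset\fg_m$ be a constructible subset of positive dimension whose elements act on $V_m$ with rank at most $b$.
\begin{enumerate}
\item If $N$ has rational singularities, then $\dim Z<b$.
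\item If $N$ is normal and log canonical, then $\dim Z\leq b$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y_s\subset V_m$ be the set of points whose stabilizer in $\fg_m$ has dimension $s$. The coefficient of $t^{m-1}$ gives a perfect pairing between $V_m$ and $(V^*)_m$. The fiber of the projection $\pi\colon N_m\to V_m$ over $x$ is the annihilator of $\fg_mx$ for this pairing. Thus, if $Y_s\neq\emptyset$,
\[
\dim\pi^{-1}(Y_s)=\dim Y_s+s+m(\dim V-\dim G).
\]
For $m=1$, this formula and the hypothesis show that a general point of $V$ has trivial stabilizer in $\fg$. Hence for every $m$ the open set $Y_0$ is non-empty, and $\pi^{-1}(Y_0)$ is an open subset of $N_m$ of dimension $m\dim N$.

The set of pairs $(\xi,x)\in(Z\setminus\{0\})\times V_m$ with $\xi x=0$ has dimension at least $\dim Z+m\dim V-b$. Projecting it to $V_m$, we find $s\geq1$ such that $\dim Y_s+s$ is at least this number. Therefore
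\[
\dim\bigl(N_m\setminus\pi^{-1}(Y_0)\bigr)\geq m\dim N+\dim Z-b .
\]
The left side is less than $m\dim N$ if $N_m$ is irreducible, and at most $m\dim N$ if $N_m$ is equidimensional.
\end{proof}

\subsection{An integral criterion}

For an endomorphism $M$ of a Hermitian vector space, put
\[
\Psi(M)\coloneqq\det(1+M^*M).
\]
In an orthonormal basis, this is the sum of the squared absolute values of all minors of $M$, including the empty one. If $M$ is block triangular with diagonal blocks $M_1,\dots,M_l$, then a product of minors of the $M_k$ is a minor of $M$, so
\begin{equation}\label{eq.blocks}
\Psi(M)\geq\Psi(M_1)\cdots\Psi(M_l).
\end{equation}
Fix a Hermitian metric on $V$, and write $\xi_V$ for the action of $\xi\in\fg$ on $V$. The next result is a complex version of the link between rational singularities and push-forward measures found by Aizenbud and Avni \cite{AA16}. We give a direct proof.

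\begin{prop}\label{prop.integral}
If $\int_{\fg}\Psi(\xi_V)^{-1}\,d\xi<\infty$, then $N$ has the expected dimension and rational singularities.
\end{prop}

\begin{proof}
Let $\gamma$ denote the standard complex Gaussian measures on $V$ and $V^*$. Then
\[
\iint e^{2\sqrt{-1}\operatorname{Re}\langle y,\xi x\rangle}\,d\gamma(y)\,d\gamma(x)=\int e^{-|\xi x|^2}\,d\gamma(x)=\Psi(\xi_V)^{-1}.
\]
So $\mu_*(\gamma\times\gamma)$ has an integrable Fourier transform, and hence a bounded density. With $g=\dim G$, every compact set $B\subset T^*V$ therefore satisfies
\begin{equation}\label{eq.volume}
\vol\{z\in B\mid |\mu(z)|\leq\varepsilon\}\leq C_B\,\varepsilon^{2g}\qquad(\varepsilon>0).
\end{equation}

Let $Y$ be an irreducible component of $N$, with its reduced structure. Its codimension $c$ is at most $g$, and the rank $\rho$ of $d\mu$ at a general point of $Y$ is at most $c$. Near such a point, choose holomorphic coordinates $(z_0,z_1,z_2)$, with $z_1\in\bC^\rho$ and $z_2\in\bC^{c-\rho}$, such that $Y=\{z_1=z_2=0\}$ and $\partial\mu/\partial z_2=0$ along $Y$. Then $|\mu|=O(|z_1|+|z_2|^2)$. The volume in \eqref{eq.volume} is thus bounded below by a positive multiple of $\varepsilon^{c+\rho}$ for small $\varepsilon$, which forces $c=\rho=g$. Hence $N$ is a generically reduced complete intersection of the expected dimension. In particular it is reduced and Cohen--Macaulay.

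The dualizing sheaf $\omega_N$ is generated by the residue form $\Omega=dz/d\mu$. Let $0\leq\varphi\leq1$ be a continuous function whose support is a compact subset of $B$ on which $\mu$ is a submersion. Up to a positive constant, the integral $\int_N\varphi\,|\Omega|^2$ is the limit of $\varepsilon^{-2g}\int_{|\mu|\leq\varepsilon}\varphi$ as $\varepsilon\to0$. By \eqref{eq.volume} it is bounded independently of $\varphi$, so $\Omega$ is square integrable near every point of $N$. Its pull-back to a resolution $f\colon\widetilde N\to N$ is then holomorphic, that is, $f_*\omega_{\widetilde N}=\omega_N$. Grauert--Riemenschneider vanishing and Grothendieck duality now give $Rf_*\cO_{\widetilde N}\cong\cO_N$.
\end{proof}

\subsection{Simple dimension vectors}

We need the following results of Crawley-Boevey. As usual, $\delta$ denotes the minimal imaginary root of an extended Dynkin quiver.

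\begin{thm}[{\cite[Theorems 1.2 and 8.1, Lemma 7.2]{CB01}}]\label{thm.CB}
Let $Q$ be connected.
\begin{enumerate}
\item If $d$ is simple, then $N(Q,d)$ is reduced and irreducible of the expected dimension. Moreover, either $d$ is a coordinate vector, or
\begin{equation}\label{eq.fundamental}
\textstyle\sum_ja_{ij}d_j\geq2d_i\quad\text{for all }i.
\end{equation}
\item If all $d_i$ are positive and \eqref{eq.fundamental} holds, then $d$ is simple except in the following cases, in which it is not:
\begin{enumerate}
\item[(I)] $Q$ is extended Dynkin and $d=m\delta$ with $m\geq2$;
\item[(II)] a bridge joins two thin vertices;
\item[(III)] a bridge has a thin end, and the part of $Q$ on its other side is an extended Dynkin quiver on which $d$ equals $m\delta$ with $m\geq2$.
\end{enumerate}
\end{enumerate}
\end{thm}

\section{A numerical obstruction}

In this section we construct subsets $Z$ to which Lemma \ref{lem.jets} applies, and we prove Theorems \ref{thm.obstruction} and \ref{thm.large}.

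\subsection{Families of jets of small rank}

\begin{lem}\label{lem.cascade}
Let $\fb\subset\fg$ be a Borel subalgebra with nilradical $\fn=[\fb,\fb]$. There exists $f\in\fg$ such that $[X,f]\notin\fn$ for every non-zero $X\in\fn$.
\end{lem}

\begin{proof}
Let $\mathcal B$ be Kostant's cascade of strongly orthogonal positive roots, and let $f=\sum_{\beta\in\mathcal B}e_{-\beta}$, where the $e_\alpha$ are root vectors. By \cite{Kos12}, the stabilizer in $\fn$ of the image of $f$ in $\fg/\fb\cong\fn^*$ is spanned by the $e_\beta$, $\beta\in\mathcal B$. So if $X\in\fn$ and $[X,f]\in\fn$, then $X=\sum x_\beta e_\beta$. By strong orthogonality, $[X,f]=\sum x_\beta[e_\beta,e_{-\beta}]$ lies in the Cartan subalgebra, and therefore vanishes. The elements $[e_\beta,e_{-\beta}]$ are linearly independent, so $X=0$.
\end{proof}

\begin{lem}\label{lem.family}
Let $\lambda$ be a cocharacter of $T$ and $r\geq0$ an integer. For $m$ large, there is a constructible subset $Z\subset\fg_m$ with
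\[
\dim Z\geq2r\dim G+\sum_{\alpha>0}\bigl(|\alpha(\lambda)|-2r\bigr)_++\sum_{\alpha>0}|\alpha(\lambda)|,
\]
whose elements act on $V_m$ with rank at most $2r\dim V+\sum_w(|w(\lambda)|-r)_+$.
\end{lem}

\begin{proof}
Let $\fg=\bigoplus_j\fg^j$ be the grading defined by $\lambda$. Consider the following lattices in $\fg(\!(t)\!)$:
\[
\fk=\fg[\![t]\!],\qquad\fk'=\Ad(\lambda(t))\fk=\bigoplus_jt^j\fg^j[\![t]\!],\qquad\fl=\fk+t^{-2r}\fk'.
\]
We have
\begin{align*}
\dim\fl/\fk&=\sum_j(2r-j)_+\dim\fg^j=2r\dim G+\sum_{\alpha>0}\bigl(|\alpha(\lambda)|-2r\bigr)_+,\\
\dim\fk/(\fk\cap\fk')&=\sum_{j>0}j\dim\fg^j=\sum_{\alpha>0}|\alpha(\lambda)|.
\end{align*}
Choose $m$ with $t^m\fl\subset\fk$, and identify $t^{-m}\fk/\fk$ with $\fg_m$ through multiplication by $t^m$. We define $Z$ as the image of the action map $G_m\times\fl/\fk\to\fg_m$.

We first bound the rank. Put $\Lambda=V[\![t]\!]$ and $\Lambda'=\lambda(t)\Lambda$. The rank on $V_m$ of the class of $\xi\in t^{-m}\fk$ equals the rank of $\xi\colon\Lambda\to V(\!(t)\!)/\Lambda$. It is invariant under $G_m$, so we may assume that $\xi\in t^{-2r}\fk'$. Then $\xi$ maps $t^r\Lambda'$ into $t^{-r}\Lambda'$, and its rank is at most
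\[
\dim\frac{\Lambda}{\Lambda\cap t^r\Lambda'}+\dim\frac{\Lambda+t^{-r}\Lambda'}{\Lambda}
=\sum_w\Bigl(\bigl(r+w(\lambda)\bigr)_++\bigl(r-w(\lambda)\bigr)_+\Bigr).
\]
This is the asserted bound.

For the dimension, choose $\fb$ so that $\fn\supset\fg^{>0}$, take $f$ as in Lemma \ref{lem.cascade}, and set $\xi=t^{-2r}\Ad(\lambda(t))f\in\fl$. The differential of the action map at $(1,\xi)$ has image $([\fk,\xi]+\fl)/\fk$. Since $[\fk',\xi]\subset\fl$, we have a linear map
\[
\fk/(\fk\cap\fk')\longrightarrow\fg(\!(t)\!)/\fl,\qquad X\longmapsto[X,\xi],
\]
and it suffices to prove that it is injective. We apply $\Ad(\lambda(t))^{-1}$. The source becomes the space of sums $X=\sum_{i>0}t^{-i}X_i$ with $X_i\in\fg^{\geq i}$. The lattice $\fl$ becomes the space of series $\sum_it^{-i}Y_i$ with $Y_i\in\fg^{\geq i}$ for all $i>2r$, and $\xi$ becomes $t^{-2r}f$. If $X$ lies in the kernel, then $[X_i,f]\in\fg^{\geq i+2r}\subset\fn$ for every $i>0$. Lemma \ref{lem.cascade} gives $X_i=0$.
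\end{proof}

We shall need a version of Theorem \ref{thm.obstruction} for subgroups.

\begin{prop}\label{prop.subgroup}
Assume that $N$ has the expected dimension. Let $H\subset G$ be a non-trivial connected reductive subgroup, $\lambda$ a rational cocharacter of a maximal torus of $H$, and $r\in\bQ_{\geq0}$, with $(\lambda,r)\neq(0,0)$. Then $A_{H,V/V^H}(\lambda,r)$ is positive if $N$ has rational singularities, and non-negative if $N$ is normal and log canonical.
\end{prop}

\begin{proof}
By homogeneity we may assume that $\lambda$ and $r$ are integral. If $r=0$ and $\lambda$ is central in $H$, the number in question is $\sum_w|w(\lambda)|$. It is positive because general points of $V$ have finite stabilizers.

Otherwise, Lemma \ref{lem.family} applied to $(H,V/V^H)$ gives a subset $Z\subset\fh_m\subset\fg_m$ of positive dimension, and a bound $b$ for the ranks of its elements on $(V/V^H)_m$, such that $b-\dim Z\leq A_{H,V/V^H}(\lambda,r)$. These elements have the same ranks on $V_m$, since $V\cong V^H\oplus V/V^H$ as $H$-modules. We conclude by Lemma \ref{lem.jets}.
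\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.obstruction}]
Take $H=G$ in Proposition \ref{prop.subgroup}, and note that $A_{G,V}(\lambda,r)=A_{G,V/V^G}(\lambda,r)+2r\dim V^G$.
\end{proof}

\subsection{Large actions}

Let $V_{(s)}$ be the set of points of $V$ with $s$-dimensional stabilizer, and $V_{\mathrm{pr}}$ the preimage of the open isotropy stratum of $V/\!/G$. The following notion is due to Schwarz; see \cite[\S\,2.2]{HSS24}.

\begin{defn}\label{defn.large}
The module $V$ is $k$-large if the points of $V_{\mathrm{pr}}$ have finite stabilizers, $\codim(V\setminus V_{\mathrm{pr}})\geq k$, and $\codim V_{(s)}\geq s+k$ for all $s\geq1$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm.large}]
For (1), write a point of $V$ as $(M,v_0,\dots,v_k)$. Let $U$ be the set of points for which the vectors $M^ev_l$ span $\bC^n$. Its complement is the common zero set of the invariants $\det(M^{e_1}v_{l_1},\dots,M^{e_n}v_{l_n})$. Thus $U$ is the preimage of a dense open subset of $V/\!/G$. As $G$ acts freely on $U$, all orbits in $U$ are closed. So the principal isotropy group is trivial and $U\subset V_{\mathrm{pr}}$. At a point outside $U$, there is an $M$-stable subspace of some codimension $j\geq1$ which contains every $v_l$. For a fixed subspace these are $j(n-j)+(k+1)j$ independent linear conditions, and the subspace depends on $j(n-j)$ parameters. Hence $\codim(V\setminus U)\geq k+1$.

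Next, let $C$ be the set of pairs $(\xi,x)\in(\fg\setminus\{0\})\times V$ with $\xi x=0$. The matrices of rank $j$ have a family of characteristic polynomials of dimension at most $j$, and each polynomial accounts for finitely many conjugacy classes. So the matrices of rank $j\geq1$ whose class has dimension $o$ form a set of dimension at most $o+j$. Each of them acts on $V$ with rank $o+(k+1)j$. It follows that $\dim C\leq\dim V-k$. For $s\geq1$, the part of $C$ above $V_{(s)}$ has dimension $\dim V_{(s)}+s$. Thus $V$ is $k$-large.

The shell of a $2$-large module is factorial and has the expected dimension \cite[\S\,2.2]{HSS24}. For a semisimple group, its reduction is a factorial symplectic variety with terminal singularities by \cite{HSS20} and \cite[Theorems 1.1 and 1.3]{FL26}.

For (2), let $\lambda$ be the traceless diagonal matrix with two eigenvalues differing by $1$, of multiplicities $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. All roots and all weights of $V$ have absolute value at most $1$ on $\lambda$, so
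\[
A_{G,V}(\lambda,1)=2n(k+1)-\lfloor n^2/4\rfloor .
\]
This is negative for $n>8(k+1)$, and Theorem \ref{thm.obstruction} applies.
\end{proof}

\section{Shells of quivers}

We now prove Theorems \ref{thm.classification} and \ref{thm.quivers}. Set $c_j=1/3$ if $j$ is thick and $c_j=1/2$ if $j$ is thin, so that \eqref{eq.range} reads $\sum_ja_{ij}c_jd_j\geq d_i$. In a formula indexed by an arrow $e$, the letters $i$ and $j$ denote its two ends, which may coincide. We put
\[
w_e\coloneqq1-c_j\Bigl(1-\frac1{d_i}\Bigr)-c_i\Bigl(1-\frac1{d_j}\Bigr).
\]

\subsection{Reduction to eigenvalues}

Let $S=\bigsqcup_iS_i$, where $S_i$ is an ordered set with $d_i$ elements. For $z\in\bC^S$, define
\[
P_{ij}(z)=\prod_{s\in S_i,\ s'\in S_j}\bigl(1+|z_s-z_{s'}|^2\bigr)\geq1 .
\]
These functions are invariant under the diagonal translations of $\bC^S$.

\begin{prop}\label{prop.eigenvalues}
Assume \eqref{eq.range}, and give $V$ the Hilbert--Schmidt metric. There is a constant $C$ such that
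\[
\int_\fg\Psi(\xi_V)^{-1}\,d\xi\leq C\int_{\bC^S/\bC}\ \prod_iP_{ii}^{1/2}\prod_eP_{ij}^{-w_e}\,dz .
\]
\end{prop}

\begin{proof}
For $\xi=(\xi_i)$ we have $\Psi(\xi_V)=\prod_e\Psi(M_e)$, where $M_e(X)=\xi_jX-X\xi_i$ for an arrow $e\colon i\to j$. This function is invariant under unitary conjugation of each $\xi_i$. By the Schur integration formula \cite[Chapter 6]{HKPV09}, we may, up to a constant, take
\[
\xi_i=\diag(z_s)_{s\in S_i}+u_i
\]
with $u_i$ strictly upper triangular, and replace $d\xi_i$ by $\prod_{s<s'}|z_s-z_{s'}|^2\,du_i\prod_sdz_s$. The density is at most $P_{ii}^{1/2}$. The quotient by the scalars is accounted for by imposing $|\sum_sz_s|\leq1$ on both sides. It remains to integrate over the $u_i$, with $z$ fixed.

For $s'\in S$, put
\[
R_{i,s'}=\Psi(\xi_i-z_{s'})\prod_{s\in S_i}\bigl(1+|z_s-z_{s'}|^2\bigr)^{-1}.
\]
It depends only on $z$ and $u_i$, and it is at least $1$ by \eqref{eq.blocks}. When $X$ is decomposed into its rows, $M_e$ is block triangular, and its diagonal blocks are the transposes of $z_{s'}-\xi_i$ for $s'\in S_j$. So \eqref{eq.blocks} gives
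\[
\Psi(M_e)\geq P_{ij}\prod_{s'\in S_j}R_{i,s'}.
\]
The columns give the same bound with $i$ and $j$ exchanged. If both ends of $e$ are thick, we take the geometric mean of the two bounds. If only $i$ is thick, we use the displayed bound with the exponent of $R_{i,s'}$ lowered to $3/4$. Multiplying over all arrows yields
\[
\Psi(\xi_V)\geq\prod_eP_{ij}\cdot\prod_{i\ \mathrm{thick}}\ \prod_j\prod_{s'\in S_j}R_{i,s'}^{\frac32a_{ij}c_j}.
\]

Fix a thick vertex $i$. The exponents of the $R_{i,s'}$ add up to $k_i=\frac32\sum_ja_{ij}c_jd_j$, and $k_i\geq\frac32d_i$ by \eqref{eq.range}. Lemma \ref{lem.triangular} shows that
\[
\int R_{i,s'}^{-k_i}\,du_i=C_i\prod_{s\in S_i}\bigl(1+|z_s-z_{s'}|^2\bigr)^{d_i-1}.
\]
By H\"older's inequality, we obtain
\[
\int\prod_j\prod_{s'\in S_j}R_{i,s'}^{-\frac32a_{ij}c_j}\,du_i
\leq C_i\prod_jP_{ij}^{\frac32a_{ij}c_j(d_i-1)/k_i}
\leq C_i\prod_jP_{ij}^{a_{ij}c_j(1-1/d_i)} .
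\]
The product over the thick vertices gives the exponents $w_e$, because $1-1/d_i$ vanishes at a thin vertex.
\end{proof}

\subsection{Partitions}

Let $\cP$ be a partition of $S$. Define $x_i\in\bR^{\cP}$ by $x_i(B)=|B\cap S_i|/d_i$. The number of pairs in $S_i\times S_j$ that are separated by $\cP$ is $d_id_j(1-x_i\cdot x_j)$. By Lemma \ref{lem.power}, the right side of Proposition \ref{prop.eigenvalues} is finite provided that
\[
D(\cP)\coloneqq\sum_ew_ed_id_j(1-x_i\cdot x_j)-\sum_i\frac{d_i^2}2\bigl(1-|x_i|^2\bigr)
\]
exceeds $|\cP|-1$ whenever $|\cP|\geq2$.

\begin{prop}\label{prop.partitions}
Assume \eqref{eq.range}. If $D(\cP)\leq|\cP|-1$ for some partition with $|\cP|\geq2$, then one of the cases \textup{(a)} and \textup{(b)} of Theorem \ref{thm.classification} occurs.
\end{prop}

\begin{proof}
Let $n_i$ be the number of parts that meet $S_i$, and set
\[
q_i=\frac{d_i^2}2\bigl(1-|x_i|^2\bigr)+n_i-1,\qquad m_i=1-\frac{n_i-1}{d_i}.
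\]
Then $q_i\geq0$, with equality exactly when $n_i=1$; in particular $q_i=0$ at thin vertices. Every entry of $x_i$ is at most $m_i$, so $x_i\cdot x_j\leq m_i$ for all $j$. Also $m_i\geq1/d_i$ and $|x_i|^2\geq1/d_i$. For an arrow $e$, define
\[
\sigma_e=w_ed_id_j(1-x_i\cdot x_j)-\frac{c_jd_j}{d_i}q_i-\frac{c_id_i}{d_j}q_j .
\]
Summing over $e$ and using \eqref{eq.range}, we get
\begin{equation}\label{eq.D}
D(\cP)\geq\sum_e\sigma_e+\sum_i(n_i-1).
\end{equation}
Equality requires equality in \eqref{eq.range} at each vertex with $n_i\geq2$.

The number $w_ed_id_j$ equals $(d_id_j+d_i+d_j)/3$, $(d_i+1)/2$ or $1$ in the three cases below. Expanding the definition gives
\[
\sigma_e=
\begin{cases}
\frac{d_id_j}6|x_i-x_j|^2+\frac{d_j}3(m_i-x_i\cdot x_j)+\frac{d_i}3(m_j-x_i\cdot x_j),&i,j\text{ thick},\\[3pt]
\frac{d_i}4|x_i-x_j|^2+\frac12(m_i-x_i\cdot x_j),&i\text{ thick},\ j\text{ thin},\\[3pt]
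\frac12|x_i-x_j|^2,&i,j\text{ thin}.
\end{cases}
\]
Hence $\sigma_e\geq0$, and $\sigma_e=0$ implies $x_i=x_j$. If $x_i\cdot x_j=0$, the three expressions are bounded below by
\[
\frac{d_i+d_j}6+\frac{d_j}{3d_i}+\frac{d_i}{3d_j}\geq\frac43,\qquad\frac{d_i+1}4+\frac1{2d_i}\geq1,\qquad1,
\]
respectively. In this situation $\sigma_e\geq1$. Equality holds only if both ends are thin, or if one end is thin and the other has $d_i=n_i=2$.

Let $\Gamma$ be the bipartite graph that joins each vertex $i$ of $Q$ to the $n_i$ parts meeting $S_i$, and let $b$ be its number of connected components. Then
\[
\sum_i(n_i-1)\geq|\cP|-b,
\]
with equality only if $\Gamma$ is a forest. Call an arrow \emph{crossing} if its ends lie in different components of $\Gamma$. Such an arrow has $x_i\cdot x_j=0$. As $Q$ is connected, there are at least $b-1$ crossing arrows, and if there are exactly $b-1$, they are all bridges. In particular $\sum_e\sigma_e\geq b-1$, and \eqref{eq.D} gives $D(\cP)\geq|\cP|-1$.

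By assumption, all these inequalities are equalities. Thus $\Gamma$ is a forest, the crossing arrows are bridges with $\sigma_e=1$, and the other arrows have $\sigma_e=0$. If $n_i=1$ for all $i$, then $b=|\cP|\geq2$. So there is a crossing arrow, and both of its ends are thin. This is case (a).

Otherwise, fix $i$ with $n_i\geq2$. A non-crossing arrow between $i$ and a vertex $j\neq i$ would give $x_i=x_j$, and hence a cycle in $\Gamma$. So the arrows at $i$ consist of $l$ loops and $k$ crossing arrows. The latter are bridges to thin vertices, and $d_i=2$ if $k>0$. Equality in \eqref{eq.range} reads $\frac23ld_i+\frac12k=d_i$, which excludes $k=0$. Therefore $d_i=2$ and $8l+3k=12$, that is, $l=0$ and $k=4$. This is case (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.classification}]
Suppose that neither (a) nor (b) occurs. By Propositions \ref{prop.eigenvalues} and \ref{prop.partitions} and Lemma \ref{lem.power}, the function $\Psi(\xi_V)^{-1}$ is integrable. So $N=N(Q,d)$ has rational singularities by Proposition \ref{prop.integral}.

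In case (a), let $x_e$ and $y_e$ be the two coordinates of $T^*V$ attached to the bridge. Adding the traces of the moment map equations on one side of the bridge shows that $x_ey_e=0$ on $N$. Neither factor vanishes identically, since $N$ contains $V$ and $V^*$. Thus $N$ is reducible, and it does not have rational singularities.

Finally, assume that (b) occurs and (a) does not. We claim that $d$ is simple. Inequality \eqref{eq.fundamental} follows from \eqref{eq.range} at thick vertices, and from the absence of (a) at thin ones. Case (II) of Theorem \ref{thm.CB} is excluded. In cases (I) and (III), each vertex $i$ of the extended Dynkin quiver would be thick, and the left side of \eqref{eq.range} would be at most $\frac23d_i+\frac12<d_i$. This proves the claim, so $N$ has the expected dimension.

Removing the vertex $i$ in (b) leaves four connected components. Let $H\subset G$ be the image of $\GL_2\times(\bC^\times)^4$, where $\GL_2$ acts at $i$ and each factor $\bC^\times$ acts by scalars on one component. Then $\dim H=7$, and $V/V^H$ is the $8$-dimensional space attached to the four bridges. Let $\lambda$ be the cocharacter $t\mapsto\diag(t,t^{-1})$ of $\GL_2$. It has weights $\pm1$ on $V/V^H$, so
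\[
A_{H,V/V^H}(\lambda,1)=2(8-7)-2=0 .
\]
By Proposition \ref{prop.subgroup}, the shell $N$ does not have rational singularities.
\end{proof}

\subsection{Extended Dynkin subquivers}

\begin{proof}[Proof of Theorem \ref{thm.quivers}]
For (1), the shell has the expected dimension by Theorem \ref{thm.CB}. Let $\lambda$ act on $\bC^{d_i}$ with the eigenvalues $\omega_i/2$ and $-\omega_i/2$, of multiplicities $\lfloor d_i/2\rfloor$ and $\lceil d_i/2\rceil$. Then $|w(\lambda)|\leq1$ for every weight of $V$, and Theorem \ref{thm.obstruction} gives
\[
0<A_{G,V}(\lambda,1)\leq2p(d)-\sum_i\omega_i\lfloor d_i^2/4\rfloor .
\]

For (2), note first that the shell of a coordinate vector is an affine space. By Theorem \ref{thm.CB}, a Dynkin quiver has no other simple dimension vector, and an extended Dynkin quiver has only $\delta$ in addition. In type $\widetilde A_n$, all entries of $\delta$ equal $1$ and there is no bridge, so Theorem \ref{thm.classification} gives rational singularities. In types $\widetilde D$ and $\widetilde E$ we have $p(\delta)=1$. Taking $\omega_i=2$ at one thick vertex and $\omega_j=0$ elsewhere violates \eqref{eq.quiver-bound}.

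Now let $Q$ be neither Dynkin nor extended Dynkin. It contains a proper full subquiver $Q'$ of extended Dynkin type. Indeed, since $a_{ij}\leq2$, we can take a vertex with a loop, or failing that a double edge, or failing that a shortest cycle; and a tree that is not Dynkin contains an extended Dynkin tree. Let $v\notin Q'$ be adjacent to $Q'$. For $n\geq4$, let $d$ equal $n\delta$ on $Q'$, $2$ at $v$, and $0$ elsewhere. On its support, $d$ satisfies \eqref{eq.fundamental} and has no thin vertex, and this support is not extended Dynkin. So $d$ is simple by Theorem \ref{thm.CB}. Since $\delta$ is isotropic for the Tits form, $p(d)$ grows linearly with $n$. The sum $\sum_i\lfloor d_i^2/4\rfloor$ grows quadratically. Hence \eqref{eq.quiver-bound}, with all $\omega_i=1$, fails for large $n$.
\end{proof}

\subsection{Examples}\label{ss.examples}

The following examples compare the ranges of Theorems \ref{thm.classification} and \ref{thm.quivers}. All the dimension vectors below are simple by Theorem \ref{thm.CB}.

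\begin{example}
Let $Q$ be the five-subspace quiver, with dimension $9$ at the center and $4$ at the other vertices. All vertices are thick, and $\sum_ja_{ij}d_j\geq\frac{20}9d_i$ for every $i$. We have $p(d)=20$ and $\sum_i\lfloor d_i^2/4\rfloor=40$, so the shell does not have rational singularities. Thus the coefficient $1/3$ in \eqref{eq.range} cannot be raised to $9/20$.
\end{example}

\begin{example}
Take a cycle of $l\geq8$ vertices of dimension $2$, and join one of them to a thin vertex by two arrows. Then $p(d)=4$ and $\sum_i\lfloor d_i^2/4\rfloor=l$, so the shell does not have rational singularities. Hence \eqref{eq.range} cannot be dropped, even for quivers without bridges and with all $d_i\leq2$.
\end{example}

\begin{example}
For $r\geq2$, consider the scheme defined by the ADHM equation $[X,Y]+IJ=0$, where $X,Y$ are $n\times n$ matrices and $I,J$ have sizes $n\times r$ and $r\times n$. It is the shell of a vertex of dimension $n$ with one loop, joined to a thin vertex by $r$ arrows, and $p(d)=nr$. It has rational singularities for $n\leq3r/2$ by Theorem \ref{thm.classification}, and it does not for $n\geq8r$ by Theorem \ref{thm.quivers}.
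\end{example}

\begin{example}
Kraft and Procesi \cite{KP79} present the nilpotent cone of $\mathfrak{gl}_n$ as a quotient of a normal complete intersection. The latter is the shell of a chain with dimensions $1,2,\dots,n-1$, whose last vertex is joined to a thin vertex by $n$ arrows. Here $2p(d)=n(n-1)$. Put $\omega_i=2$ at the vertices of the chain of dimensions $n-1,n-3,\dots$, and $\omega_i=0$ elsewhere. The left side of \eqref{eq.quiver-bound} equals $110$ for $n=11$ and $140$ for $n=12$. Passing from $n\geq11$ to $n+2$ increases it by $2\lfloor(n+1)^2/4\rfloor\geq4n+2$. So this complete intersection does not have rational singularities for any $n\geq11$, although its quotient does.
\end{example}

\appendix

\section{Two integrals}

\subsection{Triangular matrices}

The following computation is known from the spherical ensemble of random matrices; see \cite[Chapter 6]{HKPV09}.

\begin{lem}\label{lem.triangular}
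Let $k>n-1$ be real and let $z\in\bC^n$. Integrating over the strictly upper triangular $n\times n$ matrices $u$, we have
\[
\int\Psi\bigl(\diag(z)+u\bigr)^{-k}\,du=C_{n,k}\prod_{s=1}^n\bigl(1+|z_s|^2\bigr)^{n-1-k},
\]
where $C_{n,k}$ is finite and independent of $z$.
\end{lem}

\begin{proof}
The case $n=1$ is clear. For $n\geq2$, write $M=\diag(z)+u=\left(\begin{smallmatrix}M'&v\\0&z_n\end{smallmatrix}\right)$ and put $E=1+M'M'^*$. Taking a Schur complement in $1+MM^*$ gives
\[
\Psi(M)=\Psi(M')\bigl(1+|z_n|^2+v^*E^{-1}v\bigr).
\]
The substitution $v=(1+|z_n|^2)^{1/2}E^{1/2}y$ has real Jacobian $(1+|z_n|^2)^{n-1}\Psi(M')$. Therefore
\[
\int\Psi(M)^{-k}\,dv=\Psi(M')^{-(k-1)}\bigl(1+|z_n|^2\bigr)^{n-1-k}\int_{\bC^{n-1}}\bigl(1+|y|^2\bigr)^{-k}\,dy .
\]
The last integral is finite since $k>n-1$. We conclude by induction, with $(n-1,k-1)$ in place of $(n,k)$.
\end{proof}

\subsection{Power counting}

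The last lemma is proved by the standard decomposition into sectors.

\begin{lem}\label{lem.power}
Let $S$ be a finite set, and attach a real number $\nu_{ss'}$ to each unordered pair of distinct elements of $S$. For a partition $\cP$ of $S$, let $D(\cP)$ be the sum of the $\nu_{ss'}$ over the pairs separated by $\cP$. If $D(\cP)>|\cP|-1$ whenever $|\cP|\geq2$, then
\[
\int_{\bC^S/\bC}\ \prod_{\{s,s'\}}\bigl(1+|z_s-z_{s'}|^2\bigr)^{-\nu_{ss'}}\,dz<\infty .
\]
\end{lem}

\begin{proof}
Let $q=|S|-1$. Given $z$, start with the partition $\cP_1$ into singletons. For $1\leq k\leq q$, choose a pair separated by $\cP_k$ for which $\zeta_k=z_s-z_{s'}$ has the least absolute value, and merge the two parts containing $s$ and $s'$ to obtain $\cP_{k+1}$. There are finitely many possible sequences of pairs, so it is enough to integrate over the region where a given sequence occurs.

On this region $\zeta_1,\dots,\zeta_q$ are linear coordinates, and $|\zeta_1|\leq\dots\leq|\zeta_q|$. A pair separated by $\cP_k$ but not by $\cP_{k+1}$ satisfies $|\zeta_k|\leq|z_s-z_{s'}|\leq q|\zeta_k|$. Write $1+|\zeta_k|^2=y_1\cdots y_k$, with all $y_k\geq1$. The integrand is at most a constant times $\prod_ky_k^{-D(\cP_k)}$. After integrating over the arguments of the $\zeta_k$, the measure becomes a constant times $\prod_ky_k^{q-k}\,dy_k$. The integral converges because $D(\cP_k)>|\cP_k|-1=q-k+1$ for every $k$.
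\end{proof}

\end{document}
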